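# Treatment Effects in School Choice at the Realized Cutoffs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Causal analyses of centralized school assignment usually replace the observed market by a limit economy with fixed cutoffs. We show that under student-proposing deferred acceptance this approximation is unnecessary. Given the matching and the best rejected applicant at each school, the other students at each school are exactly a random sample from the population that the cutoffs send there. We use this fact to characterize the atomic treatment effects that can be learned from the observed market, and to find their minimax rates. We also obtain normal inference for lottery and regression discontinuity effects, the latter with bandwidths down to order just above $1/N$. None of these results requires the cutoffs to converge or to avoid knife-edge values.

*Keywords:* deferred acceptance, identification, regression discontinuity, conditional inference. *JEL codes:* C14, C21, D47.

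## 1. Introduction

Centralized school assignment creates two kinds of natural experiments: lotteries at some schools and test-score cutoffs at others (Abdulkadiroğlu et al., 2017, 2022). Chen (2021) determines what these experiments reveal when effects are heterogeneous. His main theorem lists the identified *atomic treatment effects* (aTEs), the average effects of one school relative to another given all characteristics used by the mechanism. He also proves central limit theorems for lottery and regression discontinuity (RD) averages of aTEs.

These results rest on a limit economy. Cutoffs are computed from all $N$ students, so assignments are dependent. Chen therefore assumes that the cutoffs converge at rate $N^{-1/2}$, and defines identification as if they equaled their limit. For inference he also excludes certain knife-edge limits. His RD theorem requires a bandwidth much larger than $N^{-1/2}$, the sampling error of the cutoff.

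We remove these restrictions by computing the dependence exactly. Call the best applicant whom a school turns away its *runner-up*. Theorem 1 shows that, given the matching and the runners-up, all other students are independent. Each follows the population distribution restricted to those who would receive her school at the realized cutoffs. This holds for every $N$, all capacities, and any number of schools.

Our first application is to identification. Theorem 2 gives a necessary and sufficient condition for an aTE to be learnable from the observed market, and determines its minimax risk up to constants. When the cutoffs converge to a generic limit, the condition reduces to Chen's. In other markets the learnable set can be random and can contain effects that the limit economy does not identify.

Our second application is to inference. Theorem 3 shows that normalized weighted regressions give approximately standard normal $t$-statistics, conditionally on the cutoffs and uniformly over markets. It allows any local polynomial order and any bounded kernel. For local linear regression in a regular market, the range of bandwidths widens to $N^{-1}\ll h\ll N^{-1/5}$. The normalization is needed: Proposition 2 gives a market in which Chen's lottery estimator has a non-normal limit.

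Azevedo and Leshno (2016) and Agarwal and Somaini (2018) study the large-market behavior of cutoffs. Munro (2025) obtains efficient inference on market-wide interventions when the limit cutoffs are unique and the demand Jacobian is nonsingular. Bertanha, Luflade and Mourifié (2023), Arkhangelsky and Rutgers (2025), and Bertanha et al. (2026) study identification in continuum economies. Schwartz and Song (2021) prove finite-market concentration inequalities when school priorities are strongly correlated.

Our argument has two sources. With one school, Theorem 1 is the classical fact that, given an order statistic, the observations on either side of it are samples from truncated distributions. In the same spirit, de Chaisemartin and Behaghel (2020) restore exact comparability in a waiting list by dropping a marginal applicant. To handle many schools we use the characterization of student optimality by the absence of rotations or stable improvement cycles (Irving and Leather, 1986; Erdil and Ergin, 2008). Mauras (2020) uses that characterization to compute outcome probabilities in random one-to-one markets. We have not found the conditional law in Theorem 1 in earlier work.

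Section 2 presents the model and the conditional law. Section 3 treats identification, Section 4 treats inference, and Section 5 concludes. Proofs are in the appendices.

## 2. The mechanism, the estimands, and the law of the data

### 2.1 Assignment mechanism

We use Chen's model, with arbitrary capacities. There are students $1,\dots,N$ and schools $0,\dots,M$. School $0$ has unlimited capacity, and school $s\ge1$ has capacity $q_s\ge1$.

A student has a *type* $\theta=(\succ,Q)$ from a finite set. It consists of a strict ranking of the schools and qualifiers $Q_s\in\{0,\dots,k_s\}$. She also has test scores $R\in[0,1]^T$, with $T\geq1$, a vector $U$ of lottery numbers in $[0,1]$, and potential outcomes $Y(s)$. Write $X=(\theta,R)$ and $W=(X,U)$.

Students are i.i.d. draws from $P$. The vector $U$ is independent of $(X,Y(\cdot))$, and every coordinate of $R$ and $U$ is atomless. School $s\geq1$ ranks students by

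$$
V_s=\frac{Q_s+R_{t_s}}{k_s+1}\quad\text{(test-score school)},\qquad
V_s=\frac{Q_s+U_{\ell_s}}{k_s+1}\quad\text{(lottery school)}.
$$

Set $V_0=0$. Ties at schools $s\ge1$ have probability zero.

A student *desires* a school if she prefers it to her assignment. A matching is *stable* if every desired school is full and ranks all its students above all who desire it. Student-proposing deferred acceptance returns the stable matching $A=(A_1,\dots,A_N)$ that every student weakly prefers to every other stable matching (Gale and Shapley, 1962). We observe $W_i$, $A_i$ and $Y_i=Y_i(A_i)$.

For two schools $s_1,s_0$, the aTE at $x$ is

$$
\tau(x)=\mu_{s_1}(x)-\mu_{s_0}(x),\qquad \mu_s(x)=\mathbb E[Y(s)\mid X=x].
$$

### 2.2 Runner-up cutoffs

If some student desires $s$, let the *runner-up* $\iota_s$ be the one among them with the highest $V_s$, and let $C_s$ be her score. Otherwise set $\iota_s=\varnothing$ and $C_s=-1$. In particular $C_0=-1$.

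For a cutoff vector $c$, let $a(W;c)$ be the student's favorite school among $\{s:V_s>c_s\}$. Stability gives $A_i=a(W_i;C)$.

For a given type, $a(W;c)=s$ means that $V_s>c_s$ and $V_{s'}\le c_{s'}$ for all $s'\succ s$. Each inequality restricts at most one coordinate of $R$ or $U$. Hence

$$
a(W;c)=s\iff R\in E_s(\theta;c)\ \text{ and }\ U\in L_s(\theta;c),
\tag{1}
$$

where $E_s$ and $L_s$ are products of intervals, possibly empty. Let $\pi_s(\theta;c)=P(U\in L_s(\theta;c))$. When $\pi_s>0$, the set $E_s$ is Chen's eligibility set, up to its boundary.

We drop the argument $c$ when it equals $C$. Probabilities under $P$ always refer to a fresh student, with $C$ held fixed.

### 2.3 The conditional law

Let $\mathcal F$ be generated by the matching $A$, the labels $(\iota_s)$, and the vectors $W_i$ of the runners-up. Put

$$
p_s=P(a(W;C)=s),\qquad P_s=P(\,\cdot\mid a(W;C)=s),
$$

and let $N_s$ be the number of students at $s$ who are not runners-up.

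**Theorem 1.** *Given $\mathcal F$, the tuples $(W_i,Y_i(\cdot))$ of the students who are not runners-up are independent, and student $i$'s tuple has law $P_{A_i}$. Thus the schools provide independent i.i.d. samples, of sizes $N_s$, from the laws $P_s$.*

The reason is that both stability and student optimality can be verified from the matching, the runners-up, and one condition on each remaining student. That condition is that she chooses her assigned school at the cutoffs $C$.

**Remark 1 (Exact inference).** Fix a type $\theta$ and an $\mathcal F$-measurable set $D\subseteq E_{s_0}(\theta)\cap E_{s_1}(\theta)$. Drop the runners-up, and condition also on which students have type $\theta$ and $R\in D$. The outcomes of those at $s_j$ are then i.i.d. from the law of $Y(s_j)$ given $\theta$ and $R\in D$. If both groups are nonempty, their difference in means is exactly unbiased, and the permutation test of equal distributions is valid in finite samples.

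**Remark 2 (The usual cutoffs).** Chen uses the lowest admitted score $C_s^+$ at each full school, zero at other schools, and weak inequalities. The two conventions give the same matching. If $\min_s q_s>M$, the expected $P$-mass of students whom they would assign differently is at most $1/(\min_s q_s-M+1)$. See Appendix A.1.

## 3. Identification of atomic treatment effects in the observed market

### 3.1 An example

Two lottery schools each have $\lfloor N/2\rfloor$ seats. Each student lists just one of them ahead of school $0$, and the two choices are equally likely. Both cutoffs $C_s^+$ are $O_P(N^{-1/2})$, so Chen's convergence assumption holds with limit zero. In the limit economy everyone receives her first choice, and no aTE is identified.

In the observed market, with probability tending to one, exactly one school is oversubscribed. It rejects on the order of $\sqrt N$ applicants by lottery. Its effect relative to school $0$ can therefore be estimated consistently, while the other school's effect cannot. Which effect is learnable is random.

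### 3.2 The learnable effects

**Assumption 1.** For each type of positive probability, $R$ has a continuous conditional density $f(\cdot\mid\theta)$ with values in $[1/B,B]$.

Fix the law of $W$ and any sequence of capacities. Call an outcome law *admissible* if every $\mu_s(\theta,\cdot)$ is continuous and the conditional variances are bounded.

**Definition.** Let $H_N$ be events determined by $W_1,\dots,W_N$. The effect $\tau(x)$ is *learnable on $H_N$* if some estimator $\hat\tau$ satisfies

$$
\Pr\big(H_N\cap\{|\hat\tau-\tau(x)|>\eta\}\big)\to0
$$

for every $\eta>0$ and every admissible outcome law.

Fix $x=(\theta,r)$ with $P(\theta)>0$. For $j=0,1$, define two observable quantities:

- $d_j$ is the sup-norm distance from $r$ to $E_{s_j}(\theta)$, with $d_j=\infty$ if that set is empty.
- $n_j$ is the number of type-$\theta$ students at $s_j$, excluding runners-up.

If $n_j=0$, set $\delta_j=1$. Otherwise let $\lambda_{j1},\dots,\lambda_{jT}$ be the side lengths of $E_{s_j}(\theta)$. For $\alpha\in(0,1]$, let $g_j\in(0,1]$ be the unique solution of

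$$
n_j\,g^{2\alpha}\prod_{t=1}^T\min(1,g/\lambda_{jt})=1,
\qquad\text{and set}\qquad \delta_j=\max(d_j,g_j)^\alpha .
\tag{2}
$$

Let $\mathcal G$ be generated by $\mathcal F$ and all students' types. Its distribution does not depend on the outcome law.

**Theorem 2.** *Suppose Assumption 1 holds.*

1. *The effect $\tau(x)$ is learnable on $H_N$ if and only if, for every $\eta>0$,*
$$
\Pr\big(H_N\cap\{\max(d_0,d_1)>\eta\ \text{ or }\ \min(n_0,n_1)<1/\eta\}\big)\to0.
\tag{3}
$$

2. *Consider outcome laws with $|\mu_s|\le1$, conditional variances at most one, and $|\mu_s(\theta,r')-\mu_s(\theta,r'')|\le\|r'-r''\|_\infty^\alpha$. For every $N$, almost surely,*
$$
\inf_{\hat\tau}\ \sup\ \mathbb E\big[\,|\hat\tau-\tau(x)|\ \big|\ \mathcal G\big]\ \asymp\ \delta_0+\delta_1 .
$$
*The supremum is over these laws, and the constants depend only on $B,T,M$.*

If $d_j=0$, the side lengths are of order one, and $n_j\asymp N$, the rate is $N^{-\alpha/(2\alpha+T)}$. In the example it is $N^{-\alpha/(4\alpha+2T)}$ for the oversubscribed school.

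To recover Chen's criterion, call $c$ *generic* if two conditions hold for every type. First, none of the thresholds $(k_s+1)c_s-Q_s$, $s\ge1$, equals $0$ or $1$. Second, schools that share a tie-breaker never have the same threshold in $(0,1)$.

**Corollary 1.** *Suppose also that $U$ has a positive density and that $C\to c$ in probability, with $c$ generic. Then $\tau(x)$ is learnable on the whole sample space if and only if $\pi_{s_0}(\theta;c)>0$, $\pi_{s_1}(\theta;c)>0$, and*

$$
r\in\overline{E_{s_0}(\theta;c)}\cap\overline{E_{s_1}(\theta;c)}.
$$

## 4. Estimation and inference

We now estimate averages of aTEs at the realized cutoffs. All sets and bandwidths below may depend on $\mathcal F$.

**Lottery comparisons.** Let $J$ be a set of values $(\theta,r)$, with $P(J)>0$, on which $\pi_{s_j}(\theta)>0$ and $r\in E_{s_j}(\theta)$ for both $j$. Define

$$
\tau_J=\mathbb E[Y(s_1)-Y(s_0)\mid X\in J],\qquad
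\omega_j=\frac{\mathbf 1\{X\in J\}}{\pi_{s_j}(\theta)},\qquad \phi=1 .
$$

Set $b_0=b_1=0$.

**RD comparisons.** Suppose $s_1$ uses test 1 and has threshold $\rho\in(0,1)$. Take windows $I_1=(\rho,\rho+h_1]$ and $I_0=(\rho-h_0,\rho]$ inside $[0,1]$. Let $J$ be a set of values $(\theta,r_{-1})$ with $P(J)>0$. We require that $\pi_{s_j}(\theta)>0$ and $r\in E_{s_j}(\theta)$ whenever $(\theta,r_{-1})\in J$ and $r_1\in I_j$. Define

$$
m_j(y)=\mathbb E[Y(s_j)\mid(\theta,R_{-1})\in J,\ R_1=y],\qquad \tau_J=m_1(\rho)-m_0(\rho).
$$

Fix an order $p\ge0$ and a bounded kernel $K\ge0$ on $[0,1]$ with positive integral. With $v=|R_1-\rho|/h_j$, put

$$
\omega_j=\frac{\mathbf 1\{(\theta,R_{-1})\in J,\ R_1\in I_j\}K(v)}{\pi_{s_j}(\theta)},\qquad
\phi=(1,v,\dots,v^p)'.
$$

Let $b_j$ be the sup-norm distance, on the closed window, from $m_j$ to the polynomials of degree at most $p$.

In both cases, the largest choice of $J$ among types with $s_1\succ s_0$ gives Chen's maximal aggregate $\tau_{s_1\succ s_0}$, evaluated at $C$. In the RD case this largest choice is allowed once the bandwidths are small enough.

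**The estimator.** Regress $Y$ on $\phi$ with weights $\omega_j$, using *only the students at school $s_j$* and dropping runners-up. Let $\hat m_j$ be the intercept and $\hat\sigma_j^2$ its Eicker–Huber–White variance estimate. Set

$$
\hat\tau=\hat m_1-\hat m_0,\qquad \hat\sigma^2=\hat\sigma_0^2+\hat\sigma_1^2.
$$

For lottery comparisons this is the normalized inverse-probability estimator of Hájek (1971). For RD comparisons it is a weighted local polynomial estimator, as in Hahn, Todd and van der Klaauw (2001).

Write $\mathbb E_j$ for expectation under $P_{s_j}$, and define

$$
\nu=\min_{j}\,N_{s_j}\frac{(\mathbb E_j\omega_j^2)^2}{\mathbb E_j\omega_j^4},\qquad
\bar\sigma^2=\sum_{j}\frac{\mathbb E_j\omega_j^2}{N_{s_j}(\mathbb E_j\omega_j)^2}.
$$

The number $\nu$ is an effective sample size. Suppose that, for each $j$, the probabilities $\pi_{s_j}(\theta)$ on $J$ are within a constant factor of each other. Then $\nu$ has the order of the expected number of students in the smaller regression.

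**Assumption 2.** For some $\epsilon\in(0,2]$, $\mathbb E[|Y(s)|^{2+\epsilon}\mid X]\le B$ and $\operatorname{Var}(Y(s)\mid X)\ge1/B$. For RD comparisons, Assumption 1 also holds and each $\mu_s(\theta,\cdot)$ is continuous.

**Theorem 3.** *Suppose Assumption 2 holds. For every $\eta>0$ there is a number $\nu_*$, depending only on $\eta,B,\epsilon,p,K$, such that almost surely on the event $\{\nu\ge\nu_*,\ b_0+b_1\le\bar\sigma/\nu_*\}$,*

$$
\sup_z\left|\Pr\left(\frac{\hat\tau-\tau_J}{\hat\sigma}\le z\ \Big|\ \mathcal F\right)-\Phi(z)\right|\le\eta .
$$

*On the same event, $\Pr(|\hat\sigma/\sigma-1|>\eta\mid\mathcal F)\le\eta$ for an $\mathcal F$-measurable $\sigma\asymp\bar\sigma$. The constants in this last relation depend only on $B,\epsilon,p,K$.*

The threshold $\nu_*$ does not depend on $N$, the capacities, or the numbers of schools and types. The theorem therefore allows vanishing assignment probabilities, nearly tied cutoffs, and multiple stable matchings. In the example of Section 3.1, it gives normal inference at rate $N^{-1/4}$.

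**Corollary 2.** *Fix the schools and types, and suppose Assumption 2 holds. Suppose that, with probability tending to one, $P(J)$, $p_{s_0}$, $p_{s_1}$ and the probabilities $\pi_{s_j}(\theta)$ on $J$ are bounded away from zero. Then $(\hat\tau-\tau_J)/\hat\sigma\Rightarrow N(0,1)$ in each of the following cases.*

1. *The comparison is a lottery comparison. Here $\sigma\asymp N^{-1/2}$.*
2. *The comparison is an RD comparison with $h_0=h_1=h$, the functions $m_j$ have uniformly bounded derivatives of order $p+1$, and*
$$
Nh\to\infty,\qquad Nh^{2p+3}\to0 .
$$
*Here $\sigma\asymp(Nh)^{-1/2}$.*

These are the usual bandwidth conditions for undersmoothed inference at a *fixed* cutoff. Estimating at a random cutoff imposes no further restriction, even when the window is far narrower than the cutoff's sampling error.

**Remark 3 (Centering at a limit).** Since $\tau_J$ is $\mathcal F$-measurable, Theorem 3 makes the standardized estimation error asymptotically independent of it. In case 1, suppose that $\sqrt N(\tau_J-\tau_\infty)\Rightarrow\Delta$ for a constant $\tau_\infty$, and that $N\sigma^2\to V$ in probability. Then $\sqrt N(\hat\tau-\tau_\infty)$ converges to the sum of $\Delta$ and an independent $N(0,V)$ variable. In case 2, any difference $\tau_J-\tau_\infty=O_P(N^{-1/2})$ is negligible.

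The precision of the lottery estimator has the best possible order.

**Proposition 1.** *In a lottery comparison with $\nu\ge1$, every estimator of $\tau_J$ has conditional mean absolute error, given $\mathcal F$, at least $\bar\sigma/50$ under some outcome law with $Y(s)\mid X\sim N(\mu_s(X),1)$ and measurable $|\mu_s|\le1$.*

Finally, Theorem 3 does not hold for Chen's lottery estimator,

$$
\tilde\tau=\frac{1}{\#\{i:X_i\in J\}}\sum_{i:X_i\in J}
\left(\frac{\mathbf 1\{A_i=s_1\}}{\pi_{s_1}(\theta_i)}-\frac{\mathbf 1\{A_i=s_0\}}{\pi_{s_0}(\theta_i)}\right)Y_i .
$$

This estimator uses the school sizes $N_s/N$ as estimates of the masses $p_s$. Theorem 1 holds those sizes fixed and says nothing about their errors. The masses cancel from $\hat\tau$, but not from $\tilde\tau$.

**Proposition 2.** *There is a market with three schools besides school $0$, and three types, to which Corollary 2(1) applies with the maximal $J$, but in which*

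$$
\sqrt N(\tilde\tau-\tau_J)\Rightarrow \frac{|Z|}{\sqrt2}+\sqrt{\frac{39}{2}}\,Z'.
$$

*Here $Z,Z'$ are independent standard normal variables. The limit is not normal and has mean $1/\sqrt\pi$.*

## 5. Conclusion

Under student-proposing deferred acceptance, the fixed-cutoff model is the exact conditional model within each school, once at most $M$ students are set aside. Identification and inference can therefore be carried out in the observed market with no assumption on the behavior of its cutoffs.

Three limitations remain. We prove optimality of rates, but not of the asymptotic variance. Our moment and density conditions are uniform ones and are not implied by all of Chen's. Finally, the argument uses student-optimal stability, so it does not cover mechanisms such as top trading cycles.

## Appendix A. The conditional law and identification: proofs

### A.1 Proof of Theorem 1 and Remark 2

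Fix a matching $m$ that respects capacities. Fix labels $j_s\in\{1,\dots,N\}\cup\{\varnothing\}$ for $s\geq1$, and let $\mathcal I$ be the set of students named. Let $c_s$ be student $j_s$'s score at $s$, or $-1$ if $j_s=\varnothing$, and set $c_0=-1$. Draw an arrow $s\to m_{j_s}$ whenever $j_s\neq\varnothing$.

The next lemma is the improvement-cycle criterion in the form we need.

**Lemma A.1.** *In the absence of ties, $A=m$ and $\iota=j$ if and only if:*

- *(a) whenever $j_s\ne\varnothing$, school $s$ is full under $m$ and $j_s$ prefers $s$ to $m_{j_s}$;*
- *(b) the arrows form no directed cycle;*
- *(c) $a(W_i;c)=m_i$ for every student $i$.*

*Proof.* Suppose $A=m$ and $\iota=j$. Stability and the definition of runners-up give (a) and (c).

If there were a cycle, move $j_s$ to $s$ for each $s$ on it. These students are distinct, because they attend distinct schools. School sizes are unchanged, and everyone is weakly better off.

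Anyone who now desires $s$ also desired it before. So $s$ is full, and her score is at most $c_s$. The inequality is strict if $s$ is on the cycle, since $j_s$ no longer desires $s$. Every student at $s$ has score above $c_s$, except for $j_s$ when $s$ is on the cycle. The new matching is therefore stable and strictly better for some students. This contradicts student optimality and proves (b).

Conversely, suppose (a)–(c) hold. If $i$ desires $s$ under $m$, then $V_{is}\le c_s$ by (c). Hence $j_s\ne\varnothing$, school $s$ is full, and its students all have scores above $c_s$. So $m$ is stable, and its runners-up are the $j_s$.

Suppose $A\ne m$. Let $G=\{i:A_i\ne m_i\}$ and $S'=\{A_i:i\in G\}$. Every student in $G$ strictly prefers $A$, so every school in $S'$ is desired, and hence full, under $m$. At least as many students must therefore leave each school in $S'$ as enter it. All of $G$ enters $S'$, so $m_i\in S'$ for all $i\in G$.

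Take $s\in S'$ and $i\in G$ with $A_i=s$. Either $i=j_s$, or $j_s$ outranks $i$ at $s$. In the second case, stability of $A$ implies that $j_s$ weakly prefers $A_{j_s}$ to $s$. In both cases $j_s\in G$, so $m_{j_s}\in S'$.

Thus every school in $S'$ has an arrow into $S'$. This produces a cycle, contradicting (b). ∎

*Proof of Theorem 1.* By Lemma A.1, almost surely

$$
\mathbf 1\{A=m,\iota=j\}=\chi(W_{\mathcal I})\prod_{i\notin\mathcal I}\mathbf 1\{a(W_i;c)=m_i\}.
$$

Here the indicator $\chi$ and the vector $c$ depend only on $W_{\mathcal I}$, for fixed $m,j$.

Let $g$ be a bounded function of $W_{\mathcal I}$, and let $f_i$ be bounded functions of $(W_i,Y_i(\cdot))$. Independence and Fubini's theorem give

$$
\begin{aligned}
\mathbb E\Big[\mathbf 1\{A=m,\iota=j\}\,g\prod_{i\notin\mathcal I}f_i\Big]
&=\mathbb E\Big[\chi\, g\prod_{i\notin\mathcal I}\int f_i\,\mathbf 1\{a(\cdot\,;c)=m_i\}\,dP\Big]\\
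&=\mathbb E\Big[\mathbf 1\{A=m,\iota=j\}\,g\prod_{i\notin\mathcal I}\int f_i\,dP(\cdot\mid a(\cdot\,;c)=m_i)\Big].
\end{aligned}
$$

The second equality integrates the indicators in the same way. Values of $c$ at which a conditioning event has probability zero contribute nothing to either side. There are finitely many pairs $(m,j)$, so this identifies the conditional law. ∎

*Proof of Remark 2.* The two conventions differ for a fresh student only if $a(W;C)=s$ for a full school $s$ and $V_s<C_s^+$. Given $\mathcal F$, that school holds at least $q_s-M$ independent draws from $P_s$, all with $V_s\ge C_s^+$. So $P_s(V_s<C_s^+)$ is bounded by the minimum of $q_s-M$ independent uniform variables, whose mean is $1/(q_s-M+1)$. Multiply by $p_s$ and sum over $s$. ∎

### A.2 Proof of Theorem 2

We use the standard two-point bound (Tsybakov, 2009, Theorem 2.2 and Lemma 2.6). If two laws have Kullback–Leibler divergence at most $\kappa$, the two error probabilities of any test sum to at least $e^{-\kappa}/2$. If their targets differ by $\Delta$, every estimator thus has mean absolute error at least $\Delta e^{-\kappa}/8$ under one of them.

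Fix $j$ and suppress it from the notation. By Theorem 1 and (1), given $\mathcal G$, the $n$ students have i.i.d. scores with density proportional to $f(\cdot\mid\theta)$ on $E_s(\theta)$. If $n\geq1$, this box almost surely has positive volume.

Let $w(g)=\prod_t\min(1,g/\lambda_t)$, so that $w(g)\ge g^T$ for $g\le1$. Let $r^*$ be a point of the closed box nearest to $r$. Assumption 1 gives

$$
\Pr(\|R-r^*\|_\infty\le g\mid\mathcal G)\ge \frac{w(g)}{B^2},\qquad
\Pr(\|R-r\|_\infty\le g\mid\mathcal G)\le 2^TB^2w(g).
\tag{4}
$$

Given all the $W_i$, the observed outcomes are independent with means $\mu_{A_i}(X_i)$.

*Part 1, sufficiency.* Estimate $\mu_s(x)$ by averaging the outcomes of the $k=\lceil\sqrt n\rceil$ students, among the $n$, whose scores are nearest to $r$.

Fix $\eta\in(0,1]$. On $\{d\le\eta\}$, each student lies within $2\eta$ of $r$ with probability at least $\eta^T/B^2$. So at least $k$ of them do, with conditional probability tending to one uniformly as $n\to\infty$. In that event the bias is at most the modulus of continuity of $\mu_s$ at $2\eta$, and the variance is $O(1/k)$. Apply (3), let $\eta\to0$, and subtract the estimates for the two schools.

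*Part 1, necessity.* If (3) fails, then for some $j$ and $\eta$, one of the events $H_N\cap\{d>\eta\}$ and $H_N\cap\{n<1/\eta\}$ has probability bounded away from zero along a subsequence. Start from the law under which all potential outcomes are independent standard normal variables, independent of $X$.

In the first case, add to $\mu_s(\theta,\cdot)$ a continuous bump that equals one at $r$ and vanishes outside radius $\eta$. On the event, no observed outcome is affected. In the second case, add one to $\mu_s(\theta,\cdot)$. On the event, at most $1/\eta+M$ observed outcomes are shifted.

In both cases $\tau(x)$ changes by one, and the divergence given $W_1,\dots,W_N$ is at most $(1/\eta+M)/2$ on the event. The two-point bound rules out consistency under both laws.

*Part 2, upper bound.* If $n=0$, estimate $\mu_s(x)$ by zero. Otherwise let $g$ solve (2), and average over the $n'$ students within distance $g$ of $r^*$. Use zero if $n'=0$.

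By (4), $n'$ is binomial with mean $e\ge g^{-2\alpha}/B^2$. We have $\mathbb E[\mathbf 1\{n'\ge1\}/n']\le2/e$ and $\Pr(n'=0)\le e^{-1/2}$, where $e$ denotes this mean. The conditional risk is therefore at most

$$
(d+g)^\alpha+(1+\sqrt2)Bg^\alpha\lesssim\delta .
$$

*Part 2, lower bound.* Let $b=\delta^{1/\alpha}$. Starting from the same Gaussian law, add $(b^\alpha-\|\cdot-r\|_\infty^\alpha)_+$ to $\mu_s(\theta,\cdot)$. Both laws belong to the class, and their targets differ by $\delta$. We bound the conditional divergence in three cases.

- If $n=0$, only runners-up contribute, and the divergence is at most $M/2$.
- If $n\geq1$ and $b=d$, the perturbation vanishes on $E_s(\theta)$, and the divergence is zero.
- If $n\ge1$ and $b=g$, then (2) and (4) bound it by $\tfrac12g^{2\alpha}\{M+2^TB^2nw(g)\}\le\tfrac12(M+2^TB^2)$.

Apply the two-point bound to the school with the larger $\delta_j$. ∎

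### A.3 Proof of Corollary 1

At a generic $c$, each interval in (1) is either empty throughout a neighborhood of $c$, or has positive length and endpoints that are continuous at $c$.

If $E_{s_j}\times L_{s_j}$ is empty at $c$, then $n_j=0$ with probability tending to one. Otherwise it has positive probability. The Glivenko–Cantelli theorem for boxes then gives $n_j/N$ a positive limit, and $d_j$ converges to the distance from $r$ to $E_{s_j}(\theta;c)$. Now apply (3). ∎

## Appendix B. Estimation and inference: proofs

### B.1 Weighted least squares

We need a uniform version of the standard limit theorem for weighted least squares.

**Lemma B.1.** *Consider a triangular array whose rows are $n$ i.i.d. copies of $(\omega,v,Y)$. Here $\omega\ge0$ is bounded in each row, $v\in[0,1]$, and $\phi=(1,v,\dots,v^p)'$. Suppose that, for fixed $B,\epsilon,\kappa$:*

1. *$\mathbb E[|Y|^{2+\epsilon}\mid\omega,v]\le B$ and $\operatorname{Var}(Y\mid\omega,v)\ge1/B$;*
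2. *$\lambda_{\min}(\mathbb E\omega^k\phi\phi')\ge\kappa\,\mathbb E\omega^k$ for $k=1,2$;*
3. *$\nu=n(\mathbb E\omega^2)^2/\mathbb E\omega^4\to\infty$.*

*Let $\hat m$ and $m^*$ be the sample and population intercepts. There is $\sigma$, with $\sigma^2\asymp\mathbb E\omega^2/\{n(\mathbb E\omega)^2\}$, such that $(\hat m-m^*)/\sigma\Rightarrow N(0,1)$ and $\hat\sigma/\sigma\to1$ in probability. The constants in $\asymp$ depend only on $B,\epsilon,\kappa,p$.*

*Proof.* Rescale so that $\mathbb E\omega=1$, and put $u=\mathbb E\omega^2$. Hölder's inequality gives $u^3\le\mathbb E\omega^4$ and $\mathbb E\omega^{2+\epsilon}\le u^{1-\epsilon/2}(\mathbb E\omega^4)^{\epsilon/2}$. Hence

$$
\frac un\le\frac1\nu,\qquad
\frac{n\,\mathbb E\omega^{2+\epsilon}}{(nu)^{1+\epsilon/2}}\le\nu^{-\epsilon/2}.
\tag{5}
$$

The matrix $\Gamma=\mathbb E\omega\phi\phi'$ has eigenvalues in $[\kappa,p+1]$. So $\beta=\Gamma^{-1}\mathbb E\omega\phi Y$ is bounded. The residual $\xi=Y-\phi'\beta$ has a bounded conditional moment of order $2+\epsilon$, and its conditional second moment is at least $1/B$.

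Let $\mathbf e_1$ be the first unit vector, and define

$$
\ell(v)=\mathbf e_1'\Gamma^{-1}\phi,\qquad \sigma^2=\mathbb E[\omega^2\ell(v)^2\xi^2]/n .
$$

The function $\ell$ is bounded, and $\|\Gamma^{-1}\mathbf e_1\|\ge1/(p+1)$. Condition 2 with $k=2$ therefore gives $\sigma^2\asymp u/n$.

The entries of the sample matrix $\hat\Gamma$ have variance at most $u/n\to0$. The score $n^{-1}\sum_i\omega_i\phi_i\xi_i$ has mean zero and is $O_P(\sqrt{u/n})$. Thus $\hat\beta-\beta=o_P(1)$ and

$$
\hat m-m^*=\frac1n\sum_i\omega_i\ell(v_i)\xi_i+o_P(\sigma).
$$

By (5), Lyapunov's condition holds for this sum. This proves normality.

For the variance, use the inequality of von Bahr and Esseen (1965): $\mathbb E|\sum_i\zeta_i|^\gamma\le2\sum_i\mathbb E|\zeta_i|^\gamma$ for independent centered variables and $1\le\gamma\le2$. With $\gamma=1+\epsilon/2$, it and (5) give

$$
\frac1{nu}\sum_i\omega_i^2\phi_i\phi_i'\xi_i^2-\frac1u\,\mathbb E\omega^2\phi\phi'\xi^2=o_P(1).
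$$

Replacing $\xi_i$ by the fitted residual changes the first term by $o_P(1)$. Indeed, the residuals change uniformly by $o_P(1)$, and $(nu)^{-1}\sum_i\omega_i^2(1+|\xi_i|)=O_P(1)$. Since $\hat\Gamma^{-1}-\Gamma^{-1}=o_P(1)$, we obtain $\hat\sigma^2/\sigma^2\to1$. ∎

### B.2 Proofs of Theorem 3, Corollary 2 and Proposition 1

*Proof of Theorem 3.* Condition on $\mathcal F$. By Theorem 1, the two regressions use independent i.i.d. samples. Selection into a school depends only on $(X,U)$, so under $P_{s_j}$ the law of $Y$ given $X$ is the population law of $Y(s_j)$ given $X$. The weights and regressors are functions of $X$. Assumption 2 therefore gives condition 1 of Lemma B.1. We set $v=0$ where the weight vanishes.

In a lottery comparison, take $p=0$, so that condition 2 is automatic. By (1) and the independence of $U$,

$$
\mathbb E_j[\omega_jY]=\frac{\mathbb E[\mathbf 1\{X\in J\}Y(s_j)]}{p_{s_j}},\qquad
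\mathbb E_j\omega_j=\frac{P(J)}{p_{s_j}} .
$$

Hence $m_1^*-m_0^*=\tau_J$ exactly.

In an RD comparison, let $J_\theta$ be the section of $J$ at $\theta$, and define

$$
F_k(y)=\sum_\theta P(\theta)\,\pi_{s_j}(\theta)^{1-k}\int_{J_\theta}f(y,z\mid\theta)\,dz ,
$$

summing over the types that occur in $J$. When $T=1$, the integral is just $f(y\mid\theta)$. For bounded $g$,

$$
\mathbb E_j[\omega_j^kg(v)]=\frac{h_j}{p_{s_j}}\int_0^1K(v)^kg(v)F_k(\rho\pm h_jv)\,dv,
\tag{6}
$$

with the plus sign for $j=1$. By Assumption 1, any two values of $F_k$ differ by a factor of at most $B^2$. Condition 2 therefore holds with

$$
\kappa=B^{-2}\min_{k=1,2}\frac{\lambda_{\min}\big(\int K^k\phi\phi'\big)}{\int K^k}>0 .
$$

The same calculation gives $\mathbb E_j[\omega_j\phi Y]=\mathbb E_j[\omega_j\phi\,m_j(R_1)]$. After normalizing $\mathbb E_j\omega_j=1$, we get $m_j^*=\mathbb E_j[\omega_j\ell(v)m_j(R_1)]$. This linear functional is bounded in the sup norm, and it maps each polynomial of degree at most $p$ to its value at $\rho$. Hence $|m_j^*-m_j(\rho)|\lesssim b_j$.

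Set $\sigma^2=\sigma_0^2+\sigma_1^2\asymp\bar\sigma^2$. Consider any sequence of these conditional experiments with $\nu\to\infty$ and $(b_0+b_1)/\bar\sigma\to0$. Lemma B.1 and independence give $\hat\sigma/\sigma\to1$ and $(\hat\tau-\tau_J)/\hat\sigma\Rightarrow N(0,1)$. To see the latter, pass to subsequences along which $\sigma_0/\sigma$ converges. Convergence of the distribution functions is uniform because $\Phi$ is continuous.

If no $\nu_*$ had the stated property, we could choose such a sequence violating one of these two conclusions. ∎

*Proof of Corollary 2.* The Glivenko–Cantelli theorem for boxes gives $N_s/N-p_s\to0$ in probability, so $N_{s_j}\asymp N$. For $k=1,2,4$, the moments $\mathbb E_j\omega_j^k$ are of order one in case 1. By (6), they are of order $h$ in case 2. Thus $\nu$ and $\bar\sigma^{-2}$ are of order $N$ and $Nh$, respectively. In case 2, Taylor's theorem gives $b_j=O(h^{p+1})=o(\bar\sigma)$. Apply Theorem 3. ∎

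*Proof of Proposition 1.* Choose the school with the larger term in $\bar\sigma^2$. Write $n=N_{s_j}$ and $\omega=\omega_j$, and put $t=\tfrac12(n\mathbb E_j\omega^2)^{-1/2}$.

Compare $\mu\equiv0$ with the law under which $\mu_{s_j}=t\omega\mathbf 1\{t\omega\le1\}$. Set this function to zero at the runners-up's values of $X$, which form a null set. The conditional divergence is at most $nt^2\mathbb E_j\omega^2/2=1/8$.

Since $\nu\ge1$,

$$
\mathbb E_j[\omega^2\mathbf 1\{t\omega>1\}]\le t^2\mathbb E_j\omega^4\le\tfrac14\mathbb E_j\omega^2 .
$$

So $\tau_J$ changes by at least $\tfrac34t\,\mathbb E_j\omega^2/\mathbb E_j\omega\ge3\bar\sigma/(8\sqrt2)$. The two-point bound gives a risk of at least $3e^{-1/8}\bar\sigma/(64\sqrt2)>\bar\sigma/50$. ∎

### B.3 Proof of Proposition 2

*The market.* Let $N$ run through multiples of 8. School $s_1$ uses a uniform lottery and has $N/2$ seats. Schools $s_0$ and $s'$ use a uniform test score and have $N/8$ seats each. The test score is independent of type, and the types are as follows.

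| Type | Probability | Ranking down to school 0 | Higher qualifier at |
|---|---|---|---|
| 1 | $1/4$ | $s_1\succ s'\succ s_0\succ0$ | $s_0$ |
| 2 | $1/4$ | $s_1\succ s_0\succ s'\succ0$ | $s'$ |
| 3 | $1/2$ | $s_1\succ0$ | neither |

Let $Y(s_1)=\xi_1$ and $Y(s_0)=\xi_0-\mathbf 1\{\theta=1\}+\mathbf 1\{\theta=2\}$, with independent standard normal errors. The other potential outcomes are standard normal.

Exactly $N/2$ students lose the lottery, and $C_{s_1}\to1/2$ in probability. Types 1 and 2 each have $N/8+O_P(\sqrt N)$ losers. Let $\sqrt N Z_N$ be their total number of losers minus $N/4$.

*Two regimes.* If $Z_N\le0$, at most one test-score school is oversubscribed by the losers' first applications. The other has room for the overflow. So the students at $s_0$ are the type-2 losers, up to $O_P(\sqrt N)$ students.

If $Z_N>0$, some student of type 1 or 2 is rejected by both test-score schools, and both are full. If she has type 1, then $s_0$ contains only type-1 students. If she has type 2, then $s'$ contains only type-2 students, which leaves $O_P(\sqrt N)$ type-2 losers for $s_0$. Either way, the students at $s_0$ are the type-1 losers, up to $O_P(\sqrt N)$ students.

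The students at $s_0$ are exactly the losers with $X\in J$. By the Glivenko–Cantelli theorem, $J$ therefore differs by a set of mass $o_P(1)$ from $\{\theta=1\}$ when $Z_N>0$, and from $\{\theta=2\}$ otherwise. Accordingly, $\tau_J$ approaches $1$ or $-1$. Also $P(J)\to1/4$, $p_{s_0}\to1/8$, and $p_{s_1}$ and both assignment probabilities tend to $1/2$. So Corollary 2(1) applies.

*The limit.* Let $\mathbb P_N$ be the empirical measure and $\mathbb G_N=\sqrt N(\mathbb P_N-P)$. Define

$$
\psi_{J,u,t}=\mathbf 1\{X\in J\}\left[\frac{\mathbf 1\{U>u\}Y(s_1)}{1-u}-\frac{\mathbf 1\{U\le u\}Y(s_0)}{u}-t\right].
$$

This function has mean zero at $t=\tau_J$. Hence

$$
\sqrt N(\tilde\tau-\tau_J)=\frac{\mathbb G_N\psi_{J,C_{s_1},\tau_J}}{\mathbb P_N(J)},\qquad
Z_N=\mathbb G_N\Big[\mathbf 1\{U\le C_{s_1}\}\big(\mathbf 1\{\theta\ne3\}-\tfrac12\big)\Big].
$$

Let $u\in[1/4,3/4]$ and $|t|\le1$, and let $J$ consist of one interval for each type. These functions then form a Donsker class. Indeed, they are bounded linear combinations of indicators of boxes multiplied by fixed square-integrable functions.

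For a random member of a Donsker class whose $L^2(P)$ norm tends to zero in probability, $\mathbb G_N$ of that member is $o_P(1)$ (van der Vaart, 1998, Lemma 19.24). Applying this to differences gives

$$
\sqrt N(\tilde\tau-\tau_J)=\mathbf 1\{Z_N>0\}\,\mathbb G_N\psi_++\mathbf 1\{Z_N\le0\}\,\mathbb G_N\psi_-+o_P(1),
$$

and $Z_N=\mathbb G_N\zeta+o_P(1)$, where

$$
\psi_+=4\psi_{\{\theta=1\},1/2,1},\qquad
\psi_-=4\psi_{\{\theta=2\},1/2,-1},\qquad
\zeta=\mathbf 1\{U\le\tfrac12\}\big(\mathbf 1\{\theta\ne3\}-\tfrac12\big).
$$

Direct calculation gives

$$
\operatorname{Var}\zeta=\tfrac18,\qquad \operatorname{Var}\psi_\pm=20,\qquad \operatorname{Cov}(\psi_\pm,\zeta)=\pm\tfrac14 .
$$

Let $Z$ be the limit of $\sqrt8\,Z_N$. By the multivariate central limit theorem, the limit of $\mathbb G_N\psi_\pm$ given $Z$ is normal with mean $\pm Z/\sqrt2$ and variance $39/2$. Selecting the sign according to the sign of $Z$ gives the stated law. Its third cumulant is that of $|Z|/\sqrt2$, which is nonzero, so it is not normal. ∎
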